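# Critical Damping and the Mean-Field Temperature of Strongly Driven Brownian Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a force can raise the mean-field temperature of a Brownian system above that of its bath, without assuming local equilibrium, weak forcing or large friction. The temperature is measured from the velocity fluctuations about the local flow. Up to critical damping it is at most an explicit multiple of the bath temperature, never larger than two, in any dimension and for any force amplitude. This multiple is optimal. Beyond critical damping no such bound exists. The fraction of the driven kinetic energy that can become thermal then sets in with an essential singularity, and we find it to within a factor $e^2$. We apply the results to a cyclic reaction, whose low-temperature rate we obtain exactly. We also show that the mean-field temperature is the best choice in a fluctuation-dissipation theorem, and we calculate the remaining error.

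## I. Introduction

How hot can a force make a Brownian particle? The question arises whenever a driven system is described by an effective temperature [1]. Santamaría-Holek and Pérez-Madrid [2] approached it by taking the velocity distribution at each point to be a Maxwellian at the bath temperature $T_0$, centred on the local mean velocity $v(x)$. With the mass and Boltzmann's constant set to one, this gives the kinetic temperature $T_0+v^2$. They estimated $v^2$ by $(F/\zeta)^2$, where $F$ is the force and $\zeta$ the friction. They then used the spatial average in reaction rates and in a fluctuation-dissipation theorem (FDT).

The Maxwellian form is exact at equilibrium and for a uniform force, but not in general. To measure its error, let $f(x,u)$ be the true stationary distribution of position and velocity in $d$ dimensions, with $\rho=\int f\,du$ and $\rho v=\int uf\,du$. We define the local temperature and its mean-field value by

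$$T(x)=\frac{1}{d\,\rho(x)}\int|u-v(x)|^2f\,du,\qquad \bar T=\int T\rho\,dx. \tag{1}$$

The average kinetic temperature considered in Ref. [2] is then

$$T_{\rm kin}\equiv\frac{\langle|u|^2\rangle}{d}=\bar T+\frac{\langle|v|^2\rangle}{d}, \tag{2}$$

so the averaged formula of that work amounts to $\bar T=T_0$.

The lower bound $\bar T\ge T_0$ is known from the decomposition of the entropy production [3–5]. The available upper bounds on dissipation grow with the size of the driving force [5]. Other rigorous descriptions of the steady state treat weak forcing [6] or a small-inertia limit with a fixed field [7,8].

In this article we show that the relevant property of the force is its restoring stiffness. Let $\kappa\geq0$ be such that

$$[F(x)-F(x')]\cdot(x-x')\ge-\kappa|x-x'|^2\quad\text{for all }x,x'. \tag{3}$$

For $F=-\nabla G$ this means that the curvature of $G$ is at most $\kappa$. It places no restriction on a uniform tilt, on the sharpness of barrier tops, or on the antisymmetric part of $\nabla F$. Our main result has two parts.

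**Up to critical damping**, $\kappa\le\zeta^2/4$, every smooth periodic force obeying Eq. (3) satisfies

$$T_0\le\bar T\le T_*\equiv\frac{2T_0}{1+\sqrt{1-4\kappa/\zeta^2}}\le 2T_0. \tag{4}$$

The constant $T_*/T_0$ is optimal for every such $\kappa$ and every $d$.

**Beyond critical damping**, $\kappa>\zeta^2/4$, the ratio $\bar T/T_0$ can be arbitrarily large. With $\cos\alpha=\zeta/(2\sqrt\kappa)$ and $0<\alpha<\pi/2$, one has

$$\bar T\le e^{-2(\pi-2\alpha)\cot\alpha}\,(T_{\rm kin}-T_0)+\Big(1+\frac{\zeta^2}{\kappa}\Big)T_0. \tag{5}$$

The exponential coefficient cannot be lowered below $e^{-2(\pi-\alpha)\cot\alpha}$, whatever constant multiplies $T_0$. These two coefficients differ by the factor $e^{2\alpha\cot\alpha}\le e^2$.

Two ideas in the proof come from earlier work. Measuring the kinetic energy relative to a solution of a fluid equation is the modulated energy method [9], which has been used in large-friction limits [10,11]. The value $\zeta^2/4$ is the familiar limit below which one-dimensional damped motion preserves order [12], and Seifert recently used it to prove that the differential mobility is non-negative [13]. The crossing of inertial trajectories is studied in the theory of critical thresholds [14] and of caustics in aerosols [15,16]. To our knowledge, the bounds (4) and (5), their optimality and the consequences below are new.

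Section II derives the exact balance relations. Section III proves Eqs. (4) and (5) and the optimality of Eq. (4). Section IV solves a reaction model, which supplies the lower bounds beyond critical damping. Section V treats the FDT, and Section VI gives our conclusions.

## II. Brownian motion under a nonconservative force

Consider the dynamics

$$dx=u\,dt,\qquad du=[F(x)-\zeta u]\,dt+\sqrt{2\zeta T_0}\,dW, \tag{6}$$

where $W$ is a standard Wiener process. The force is smooth and periodic in each coordinate, and positions are taken modulo the periods. This covers tilted periodic potentials, vortical forces and interacting particles in a periodic box.

For $T_0>0$ there is a unique stationary distribution, and its density is smooth and positive [17]. It solves

$$u\cdot\nabla f+F\cdot\nabla_uf=\zeta\,\nabla_u\cdot(uf+T_0\nabla_uf). \tag{7}$$

Brackets denote stationary averages. Integrating Eq. (6) from the remote past gives

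$$u(t)=\int_0^\infty e^{-\zeta s}F(x(t-s))\,ds+\eta(t), \tag{8}$$

where $\eta$ is Maxwellian at temperature $T_0$. All velocity moments are therefore finite, and we may take moments of Eq. (7).

Let $\psi=-\nabla_u\ln f$. The stationary entropy balance reads

$$\langle|\psi|^2\rangle=d/T_0. \tag{9}$$

To verify it, define $\beta$ by $\beta(0)=\beta'(0)=0$ and $\beta''(r)=(r+\epsilon)^{-1}-(r+1/\epsilon)^{-1}$, with $0<\epsilon<1$. Multiply Eq. (7) by $\beta'(f)$ and by a smooth cutoff at $|u|\sim R$, and integrate. Since $\beta(f)$ is bounded by a multiple of $f$, the terms containing derivatives of the cutoff vanish as $R\to\infty$. What remains is

$$T_0\int\beta''(f)|\nabla_uf|^2=d\int[f\beta'(f)-\beta(f)].$$

As $\epsilon\to0$, the function $\beta''(r)$ increases to $1/r$ and $r\beta'-\beta$ increases to $r$. Monotone convergence gives Eq. (9).

For a square-integrable reference flow $g(x)$, define

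$$\Theta_g=\frac{\langle|u-g|^2\rangle}{d}=\bar T+\frac{\langle|v-g|^2\rangle}{d}\ \ge\ \bar T. \tag{10}$$

Integration by parts gives $\langle\psi\cdot(u-g)\rangle=d$. Hence, for every $\Theta>0$,

$$\Big\langle\Big|\psi-\frac{u-g}{\Theta}\Big|^2\Big\rangle=d\Big(\frac1{T_0}-\frac2\Theta+\frac{\Theta_g}{\Theta^2}\Big). \tag{11}$$

For $g=v$ and $\Theta=T_0$ the right side is $d(\bar T-T_0)/T_0^2$. This recovers $\bar T\ge T_0$.

The excess $\bar T-T_0$ has two further meanings. First, the energy balance is $\langle F\cdot v\rangle=d\zeta(T_{\rm kin}-T_0)$, so the entropy production rate splits as in Refs. [4,5]:

$$\sigma=\frac{\langle F\cdot v\rangle}{T_0}=\frac{\zeta\langle|v|^2\rangle}{T_0}+d\zeta\Big(\frac{\bar T}{T_0}-1\Big). \tag{12}$$

Second, let $M_v$ be the Maxwellian at $T_0$ centred on $v(x)$. The Gaussian logarithmic Sobolev inequality [18] states that $\int p\ln(p/M_v)\,du\le\frac{T_0}{2}\int p\,|\nabla_u\ln(p/M_v)|^2du$ for every probability density $p$. Applied at each $x$, together with Eq. (11), it gives

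$$\int f\ln\frac{f}{\rho M_v}\,dx\,du\le\frac d2\Big(\frac{\bar T}{T_0}-1\Big). \tag{13}$$

Thus $\bar T-T_0$ controls the error of the Maxwellian assumption for the whole distribution.

The energy balance, the Cauchy–Schwarz inequality and $\langle|v|^2\rangle\le d(T_{\rm kin}-T_0)$ also give

$$T_{\rm kin}\le T_0+\frac{\langle|F|^2\rangle}{d\zeta^2}, \tag{14}$$

a bound of the type studied in Ref. [5]. Its right side is the closed expression proposed in Ref. [2]. It is not an identity, since $T_{\rm kin}=T_0$ in any untilted periodic potential.

## III. Bounds on the mean-field temperature

By Eq. (10), every reference flow gives an upper bound on $\bar T$. We use the flow of a noiseless cloud of particles released from rest.

### The noiseless flow

Let $X(t,a)$ solve $\ddot X+\zeta\dot X=F(X)$ in $\mathbb R^d$, with $X(0,a)=a$ and $\dot X(0,a)=0$. We compare it with the oscillator

$$\ddot y+\zeta\dot y+\kappa y=0,\qquad y(0)=1,\quad\dot y(0)=0.$$

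Let $t_1\le\infty$ be the first zero of $y$, and put $q=\dot y/y$ for $t<t_1$.

For $a\ne a'$, set $\xi=X(t,a)-X(t,a')$ and $r=|\xi|$. As long as $r>0$, Eq. (3) gives

$$\ddot r=\frac{\xi\cdot\ddot\xi}{r}+\frac{|\dot\xi|^2-\dot r^2}{r}\ge-\zeta\dot r-\kappa r. \tag{15}$$

The centrifugal term is non-negative, which is why vorticity needs no restriction.

It follows that $e^{\zeta t}(\dot ry-r\dot y)$ is nondecreasing, starting from zero. Therefore $r\ge r(0)y>0$ and $\dot r\ge qr$ throughout $t<t_1$.

The map $a\mapsto X(t,a)$ is thus injective, has an invertible Jacobian and has a closed image. It is a diffeomorphism of $\mathbb R^d$, and it commutes with translations by the periods. The relation $h(X(t,a),t)=\dot X(t,a)$ then defines a smooth periodic field with $h(x,0)=0$. It satisfies

$$\partial_th+(h\cdot\nabla)h=F-\zeta h,\qquad w\cdot(w\cdot\nabla)h\ge q(t)|w|^2\quad\text{for all }w. \tag{16}$$

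The inequality is the limit $a'\to a$ of $\xi\cdot\dot\xi\ge q|\xi|^2$.

Now follow the stationary Brownian particle and set $w=u-h(x,t)$. By Eqs. (6) and (16), the force cancels:

$$dw=-[\zeta w+(w\cdot\nabla)h]\,dt+\sqrt{2\zeta T_0}\,dW. \tag{17}$$

Itô's formula shows that the moments $M_n(t)=\langle|w|^{2n}\rangle$ obey

$$\dot M_n\le-2n(\zeta+q)M_n+2n(2n+d-2)\,\zeta T_0M_{n-1}. \tag{18}$$

Moreover, $M_1(0)=dT_{\rm kin}$, and $M_1(t)\ge d\bar T$ by Eq. (10).

### Up to critical damping

For $\kappa\le\zeta^2/4$, write

$$\lambda=\tfrac12\big(\zeta-\sqrt{\zeta^2-4\kappa}\big),\qquad\kappa=\lambda(\zeta-\lambda),\qquad T_*=\frac{\zeta T_0}{\zeta-\lambda}.$$

The oscillator satisfies $\dot y+\lambda y=\lambda e^{-(\zeta-\lambda)t}\ge0$. Hence $t_1=\infty$ and $q\ge-\lambda$. Equation (18) with $n=1$ gives $\limsup_{t\to\infty}M_1\le dT_*$, which proves Eq. (4).

The same argument locates the mean flow. Along a noiseless trajectory, the difference $D=h(\cdot,t+\tau)-h(\cdot,t)$ obeys

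$$\dot D=-\zeta D-(D\cdot\nabla)h(\cdot,t+\tau).$$

Since $|h|\le\max|F|/\zeta$, we obtain $|D|\le e^{-(\zeta-\lambda)t}\max|F|/\zeta$. Thus $h(\cdot,t)$ converges uniformly to a field $h_\infty$, which depends only on $F$ and $\zeta$, and

$$\Theta_{h_\infty}=\bar T+\frac{\langle|v-h_\infty|^2\rangle}{d}\le T_*. \tag{19}$$

Induction in Eq. (18) bounds each moment $\langle|u-h_\infty|^{2n}\rangle$ by $d(d+2)\cdots(d+2n-2)T_*^n$, its value for a Maxwellian at $T_*$. Summing the exponential series and using Jensen's inequality at fixed $x$, we find

$$\big\langle e^{\,d\,T(x)/2\Theta}\big\rangle\le(1-T_*/\Theta)^{-d/2}\qquad(\Theta>T_*). \tag{20}$$

Hot regions therefore carry exponentially little probability.

Equations (2), (4) and (12) give the error in the formula of Ref. [2], and equivalently the dissipation that the mean flow does not reveal:

$$0\le T_{\rm kin}-T_0-\frac{\langle|v|^2\rangle}{d}\le\frac{\lambda T_0}{\zeta-\lambda},\qquad 0\le\sigma-\frac{\zeta\langle|v|^2\rangle}{T_0}\le\frac{d\zeta\lambda}{\zeta-\lambda}. \tag{21}$$

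Both errors stay bounded when the driving makes $T_{\rm kin}$ and $\sigma$ arbitrarily large.

Equation (17) also holds for a nonuniform bath $T_0(x)$, because $w$ is linear in $u$. In a steady state this gives $\bar T\le\zeta\langle T_0\rangle/(\zeta-\lambda)$.

It holds as well for a time-dependent force that obeys Eq. (3) at each instant. If the initial velocities are Maxwellian at $T_0$ about a uniform drift, we release the noiseless cloud with that drift. Then $\bar T(t)\le T_*$ at all times.

### Optimality of $T_*$

It suffices to treat $d=1$, since $d$ independent copies have the same $\kappa$, $\bar T$ and $T_{\rm kin}$. We choose units with $\zeta=1$ and take $0<\kappa\le1/4$.

The impulse response of the oscillator is

$$K(t)=\int_0^te^{-\lambda(t-s)}e^{-(1-\lambda)s}ds\ \ge\ t\,e^{-(1-\lambda)t}.$$

Let $p\ge0$ be a nonzero smooth function of period $\tau>2$, supported in $[-1,0]+\tau\mathbb Z$. Define

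$$V(t)=\int_0^\infty K(s)\,p(t-s)\,ds>0,\qquad x(t)=\int_0^tV(s)\,ds.$$

We introduce a static periodic field $h>0$ by $h(x(t))=V(t)$, and set $F=hh'+h$. Then $F'V=\ddot V+\dot V=p-\kappa V$, so Eq. (3) holds. Furthermore,

$$h'+\lambda=\frac{\dot V+\lambda V}{V}=\frac{\int_0^\infty e^{-(1-\lambda)s}p(t-s)\,ds}{\int_0^\infty K(s)p(t-s)\,ds}.$$

For $0<t\le\tau-1$, only $s\ge t$ contributes to these integrals. Hence

$$h'\ge-\lambda\ \text{ everywhere},\qquad h'\le-\lambda+1/t\ \text{ for }0<t\le\tau-1. \tag{22}$$

Equations (17) and (18) apply to this $h$ with $q=-\lambda$. All moments of $z=(u-h)/\sqrt{T_0}$ are therefore bounded uniformly in $T_0$. The functions $j_n(x)=\int z^nf\,du$ satisfy

$$\big(hj_n+\sqrt{T_0}\,j_{n+1}\big)'=-n(1+h')j_n+n(n-1)j_{n-2}. \tag{23}$$

The bracket on the left and its derivative are bounded in $L^1$, so the bracket is precompact in $L^1$. Also $\sqrt{T_0}\,j_{n+1}\to0$ in $L^1$ as $T_0\to0$. Along a subsequence, $j_0,j_1,j_2$ thus converge in $L^1$ and almost everywhere to solutions of Eq. (23) with $T_0=0$.

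We solve the limiting equations in the variable $t$:

- For $n=0$, normalization gives $j_0=1/(\tau h)$.
- For $n=1$, the function $hj_1$ is multiplied by $e^{-\tau}$ over one period. Periodicity forces $j_1=0$.
- For $n=2$, the ratio $\theta=j_2/j_0\ge0$ obeys $\dot\theta=-2(1+h')\theta+2$. At its maximum, $\theta=1/(1+h')\le2$.

We have $\bar T/T_0=\int(j_2-j_1^2/j_0)\,dx$, with a non-negative integrand. Apply Fatou's lemma, and then integrate the equation for $\theta$ over $[N,\tau-1]$ using Eq. (22). For $0<N<\tau-2$ this gives

$$\liminf_{T_0\to0}\frac{\bar T}{T_0}\ge\frac1\tau\int_0^\tau\theta\,dt\ge\frac{\tau-N-2}{\tau\,(1-\lambda+1/N)}.$$

Letting $\tau\to\infty$ and then $N\to\infty$ yields $1/(1-\lambda)=T_*/T_0$. The constants in Eqs. (4) and (21) are therefore optimal.

### Beyond critical damping

For $\kappa>\zeta^2/4$, put $\omega=\sqrt{\kappa-\zeta^2/4}=\sqrt\kappa\sin\alpha$. Then

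$$y=e^{-\zeta t/2}\,\frac{\sin(\omega t+\alpha)}{\sin\alpha},\qquad t_1=\frac{\pi-\alpha}{\omega}. \tag{24}$$

The function $Y=e^{\zeta t}y$ satisfies $\dot Y/Y=\zeta+q$ and $\ddot Y-\zeta\dot Y+\kappa Y=0$. Integrating Eq. (18) with $n=1$, we obtain for $t<t_1$

$$Y(t)^2\,\bar T\le T_{\rm kin}+2\zeta T_0\int_0^tY^2ds. \tag{25}$$

We choose $t_2=(\pi-2\alpha)/\omega<t_1$, at which $\dot Y=0$ and $Y^2=e^{\zeta t_2}$. The identity

$$\frac{d}{dt}\big[\kappa Y^2+(\dot Y-\zeta Y)^2\big]=2\zeta\kappa Y^2$$

gives $2\zeta\int_0^{t_2}Y^2ds=(1+\zeta^2/\kappa)e^{\zeta t_2}-1$. Since $\zeta t_2=2(\pi-2\alpha)\cot\alpha$, substitution in Eq. (25) proves Eq. (5).

## IV. Reaction rates on a staircase

We now let $x$ be the coordinate of a cyclic reaction with a downhill stage and a diffusive stage. One period, of length $L=c+\ell$, consists of a slope $S=(-c,0)$ on which $F>0$ and a terrace $[0,\ell]$ on which $F=0$. The force is smooth, and each cycle releases the free energy $\Delta G=\int_SF\,dx$. The reaction rate is the constant current $J=\int uf\,du$. We again set $\zeta=1$.

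A noiseless particle moving to the right obeys $(u^2/2)'=F-u$. Two non-negative solutions, for forces $F_1$ and $F_2$, satisfy

$$\frac{d}{dx}\big|u_1^2-u_2^2\big|\le2|F_1-F_2|. \tag{26}$$

A non-negative solution cannot vanish inside $S$, because $(u^2)'=2F>0$ at such a point. Letting the initial speed tend to zero in Eq. (26), we obtain a unique solution $H$ with $H(-c)=0$.

This particle leaves the slope with speed $U=H(0)$ and coasts with $H(x)=(U-x)_+$ on the terrace. We assume $U<\ell$, so that it stops there. Its energy balance is $\int_SH\,dx=\Delta G-U^2/2$.

We shall prove that, as $T_0\to0$,

$$\frac{J}{T_0}\to\frac{2}{\ell^2-U^2},\qquad\frac{\bar T}{T_0}\to\frac{\ell^2}{\ell^2-U^2}. \tag{27}$$

With $P=\int u^2f\,du$ and $Q=\frac12\int u^3f\,du$, Eq. (7) gives the balances

$$P'=\rho F-J,\qquad Q'=FJ-P+T_0\rho. \tag{28}$$

Their integrals over one period are

$$\int\rho F\,dx=JL,\qquad T_{\rm kin}=\int P\,dx=T_0+J\Delta G. \tag{29}$$

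In particular $J>0$, and $P+Jx$ is nondecreasing.

**Step 1: $T_0/J$ is bounded.** By Eq. (8), velocities outside $[-\epsilon,\max F+\epsilon]$ contribute to each moment an amount exponentially small in $1/T_0$.

Periodicity of $P$ and monotonicity of $P+Jx$ give $\max P-\min P\le JL$. Hence $P\ge T_0/L-JL$ everywhere.

On a fixed compact interval inside $S$, Eq. (29) bounds $\int\rho\,dx$ by a constant times $J$. The same then holds for $\int P\,dx$, up to an exponentially small term. Comparing the two estimates gives $T_0\le CJ$ for small $T_0$.

**Step 2: the moving particles follow $H$.** Let $\nu=f\,dx\,du/J$, and let $\Omega$ be phase space with the rest points $[0,\ell]\times\{0\}$ removed. By Eq. (29) and Step 1, $\int(u^2+F)\,d\nu$ is bounded. Along a subsequence, $\nu$ therefore converges to a locally finite measure $\nu_0$ on $\Omega$.

Passing to the limit in Eq. (7) against compactly supported test functions shows that $\nu_0$ is invariant under the noiseless flow. By Step 1, its support lies in the strip $0\le u\le\max F$. The support thus consists of complete orbits in this strip.

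Such an orbit has $u>0$ throughout, since a point with $u=0$ and $F>0$ is preceded by negative velocities. Following it backward in time, there are two possibilities.

- The position has a finite limit. The orbit then tends to a rest point. This must be the top of a slope, because on the terrace the speed increases backward in time. By uniqueness, the orbit is $u=H(x)$.
- The orbit crosses infinitely many periods. If it enters a slope with speed $u_{\rm in}$ and leaves the next terrace with speed $u_{\rm out}$, Eq. (26) gives $(u_{\rm out}+\ell)^2-U^2\le u_{\rm in}^2$. The squared speed then grows by at least $\ell^2-U^2$ per period backward, which is impossible in the strip.

Hence $\nu_0$ is a multiple of the time measure $dx/H$ on the orbit $u=H(x)$. The multiple is one, because $\nu$ carries unit current through $S$. Consequently the whole family converges, and in the weak sense

$$\frac\rho J\to\frac1H,\quad\frac PJ\to H\quad\text{on }S;\qquad\frac QJ\to\frac{H^2}2\quad\text{on }(0,\ell). \tag{30}$$

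For the last limit, note that velocities $|u|<\epsilon$ contribute at most $\epsilon\int u^2d\nu$.

**Step 3: the rate.** Since $P/J+x$ is monotone, $P/J\to H$ pointwise on $S$. For $x\in S$ we also have

$$\frac{P(\ell)}J=\frac{P(-c)}J\le\frac{P(x)}J+x+c.$$

Letting $T_0\to0$ and then $x\to-c$ gives $P(\ell)/J\to0$. Thus $P/J$ is uniformly bounded, and by Eq. (28) it tends to $\ell-x$ on the terrace. Equation (29) now yields

$$\frac{T_0}J\to\int_SH\,dx+\frac{\ell^2}2-\Delta G=\frac{\ell^2-U^2}2,$$

which is the first limit in Eq. (27).

On the terrace, $T_0\rho=P+Q'$. By Eq. (30), $\rho$ therefore converges weakly there to

$$\rho_0(x)=\frac{2\,[\ell-\max(x,U)]}{\ell^2-U^2}. \tag{31}$$

This function has total mass one, so the limit holds on the whole period with $\rho_0=0$ on $S$.

**Step 4: the density converges in $L^1$.** Start in the steady state at $(x_0,u_0)$ and run the dynamics for a time $t=s/T_0$. Compare it with the force-free motion driven by the same noise,

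$$\tilde x(t)=x_0+u_0(1-e^{-t})+\sqrt{2T_0}\int_0^te^{-(t-t')}W(t')\,dt'.$$

The two motions coincide unless $\tilde x$ leaves the terrace. By Kolmogorov's maximal inequality for $W$, this has probability at most

$$\Pr\{x_0\notin[2\epsilon,\ell-2\epsilon]\}+\Pr\{|u_0|>\epsilon\}+2s/\epsilon^2 .$$

As $T_0\to0$, we have $u_0\to0$ in probability by Eq. (29). The noise term in $\tilde x(t)$ is an independent Gaussian whose variance tends to $2s$. The density of $\tilde x(t)$ thus converges in $L^1$ to $\rho_0$ convolved with that Gaussian.

The true position still has density $\rho$. Taking $T_0\to0$, then $s\to0$, and finally $\epsilon\to0$ proves $\|\rho-\rho_0\|_{L^1}\to0$.

**Step 5: the temperature.** By definition,

$$\frac{\bar T}J=\int\Big(\frac PJ-\frac J\rho\Big)dx,$$

and the integrand is non-negative and uniformly bounded. On the terrace, $J/\rho\to0$ in measure by Steps 3 and 4, so the contribution tends to $\ell^2/2$. On the slope, the integrand is at most $P/J-2H+\rho H^2/J$, which tends weakly to zero by Eq. (30). Hence $\bar T/J\to\ell^2/2$, completing the proof of Eq. (27).

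Restoring $\zeta$, and writing $\ell_0=U/\zeta$ for the coasting length, the low-temperature rate is

$$J\simeq\frac{2T_0}{\zeta(\ell^2-\ell_0^2)}\simeq\frac{2\bar T}{\zeta\ell^2}. \tag{32}$$

The last expression is the diffusion-limited rate for crossing the terrace, with $\bar T$ in place of $T_0$. A replacement of this kind was proposed for activated rates in Ref. [2]. For the present reaction it is asymptotically exact, provided the temperature is defined by Eq. (1).

### Lower bounds beyond critical damping

Let $\kappa>1/4$, and take first $F=-\kappa x$ on $(-c,0)$. A particle released from rest at $-c$ follows $x=-c\,y(t)$. By Eq. (24), it arrives at the terrace at time $t_1$, with

$$U=c\sqrt\kappa\,e^{-t_1/2},\qquad\frac{U^2}{2\Delta G}=e^{-t_1}=e^{-2(\pi-\alpha)\cot\alpha}. \tag{33}$$

Convolve this force with a narrow smooth bump of unit mass that is positive inside its support. The result is a smooth staircase with the same $\Delta G$ and with $F'\ge-\kappa$. By Eq. (26), its exit speed is arbitrarily close to the value in Eq. (33).

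Keeping the slope fixed and letting $\ell$ decrease to $U$, Eq. (27) shows that $\bar T/T_0$ is unbounded.

The same holds under the stronger condition $|F'|\le\kappa$. One starts instead from $F=\kappa\min(x+c,-x)$ on $S$. The motion on the second half of this slope is an underdamped oscillation, so again $U>0$.

Finally, suppose that $\bar T\le\chi\,(T_{\rm kin}-T_0)+CT_0$ holds for all forces obeying Eq. (3) and all $T_0$. Divide by $J$ and use Eqs. (27) and (29):

$$\frac{\ell^2}2\le\chi\,\Delta G+C\,\frac{\ell^2-U^2}2 .$$

Letting $\ell\to U$ gives $\chi\ge U^2/(2\Delta G)$. Combining Eqs. (33) and (5), the infimum $\chi_*$ of the admissible coefficients satisfies

$$e^{-2(\pi-\alpha)\cot\alpha}\le\chi_*\le e^{-2(\pi-2\alpha)\cot\alpha}. \tag{34}$$

This completes the proof of the main result. Both sides tend to one as $\kappa/\zeta^2\to\infty$. Near critical damping, both are of order

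$$\exp\!\Big(-\frac{\pi\zeta}{\sqrt{\kappa-\zeta^2/4}}\Big).$$

## V. Optimal fluctuation-dissipation theorem

Apply to the steady state, at time zero, an impulse $\epsilon\,b(x)$ with $b$ bounded. The distribution becomes $f(x,u-\epsilon b)$. This is differentiable in $L^1$ with respect to $\epsilon$, because $\nabla_uf$ is integrable by Eq. (9). The linear response of a bounded observable $A(x,u)$ is then given by Agarwal's formula [19],

$$R(t)=\big\langle A(t)\,(b\cdot\psi)(0)\big\rangle .$$

An FDT with temperature $\Theta$ and reference flow $g$ asserts that $R=C_g/\Theta$, where

$$C_g(t)=\big\langle A(t)\,[b\cdot(u-g)](0)\big\rangle .$$

For $b=\nabla B$ and $g=0$, this is the derivative of $\langle A(t)B(t')\rangle$ with respect to $t'$ at $t'=0$, as in the usual FDT. The choice $g=v$ is the inertial counterpart of the co-moving relations known for overdamped motion [20,21].

Equation (11) and the Cauchy–Schwarz inequality give, for all $t\ge0$,

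$$\Big|R(t)-\frac{C_g(t)}\Theta\Big|\le\delta\,\max|b|\,\sqrt{\frac{d\,\langle A^2\rangle}{T_0}},\qquad\delta^2=1-\frac{2T_0}\Theta+\frac{T_0\Theta_g}{\Theta^2}. \tag{35}$$

The number $\delta$ is exactly the worst relative violation of the FDT over phase-space observables. To see this, apply a unit impulse along each axis $i$ and sum the responses of observables $A_i$ with $\sum_i\langle A_i^2\rangle\le1$. By Cauchy–Schwarz, the summed response is at most $\sqrt{d/T_0}$ and the summed violation is at most $\delta\sqrt{d/T_0}$. Each value is approached at $t=0$, by letting $(A_i)$ approximate a multiple of $\psi$ or of $\psi-(u-g)/\Theta$, respectively.

At fixed $g$, the minimum of $\delta^2$ is $1-T_0/\Theta_g$, attained at $\Theta=\Theta_g$. For $g=0$ this selects $T_{\rm kin}$, the kinetic temperature of Ref. [2], but the error approaches one when $T_{\rm kin}\gg T_0$. Minimizing also over $g$ by Eq. (10), we find

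$$g=v,\qquad\Theta=\bar T,\qquad\delta_{\min}^2=1-\frac{T_0}{\bar T}. \tag{36}$$

The mean-field temperature is therefore the best FDT temperature. No temperature other than $T_0$ can make the relation exact for all observables.

Up to critical damping, Eq. (4) gives the optimal bound

$$\delta_{\min}^2\le\frac\lambda\zeta=\frac12\Big(1-\sqrt{1-4\kappa/\zeta^2}\Big), \tag{37}$$

whatever the strength of the force. By Eqs. (19) and (35), the same bound holds for the choice $g=h_\infty$ and $\Theta=T_*$, which requires no knowledge of the steady state.

Beyond critical damping, the staircases of Section IV bring $\delta_{\min}$ arbitrarily close to one. That is the error made by predicting no response at all.

## VI. Conclusions

We have replaced the local Maxwellian assumption behind the mean-field temperature by bounds that hold at finite friction and for arbitrarily strong forces. Up to critical damping, the temperature measured about the local flow lies between $T_0$ and the optimal value $T_*\le2T_0$. The same constant controls the distance from local equilibrium, the hidden entropy production and the violation of the FDT.

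Critical damping is the exact limit of this description. For any larger stiffness, a fast stream can pass through a slow population, and $\bar T/T_0$ becomes unbounded. In the staircase reaction this heating determines the rate through Eq. (32).

Our temperature bounds concern averages over the position distribution and do not bound $T(x)$ at every point. The exact value of $\chi_*$ within the factor $e^2$ of Eq. (34) also remains open.
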